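\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\ul}{\underline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title[Exact volumes of sets of surfaces with small saddle connections]{An exact formula for the volumes of the sets of translation surfaces with small saddle connections in affine submanifolds}
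\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an affine submanifold of any rank, the volume of the set of unit area surfaces with $\nu$ independent saddle connections shorter than $\eps$ is a polynomial in $\eps^2$, up to a geometric threshold on $\eps$. We show this, and prove that the lowest term has degree exactly $\nu$ whenever $\nu$ is less than the dimension. We also obtain an exact expansion and matching upper and lower bounds when the saddle connections are small at different scales.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface $M=(X,\omega)$ is a compact Riemann surface with a non-zero holomorphic $1$-form, equipped with the flat metric $|\omega|$. Given integers $\ul{k}=(k_1,\dots,k_n)$, with $n\geq 1$, $k_i\geq0$ and $\sum k_i=2g-2$, the stratum $\H(\ul{k})$ parametrizes the surfaces of genus $g$ whose form has zeros of these orders. Zeros of order $0$ are marked points. If $\Sig$ is the set of zeros, the class of $\omega$ in $H^1(M,\Sig,\C)$ gives local coordinates on the stratum. See \cite{MT} for background.

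By \cite{EM,EMM}, every $\GL^+(2,\R)$-orbit closure is an {\em affine (invariant) submanifold}. This is a connected, properly immersed suborbifold $\Mm$, locally of the form $V\otimes\C$ for a subspace $V\subset H^1(M,\Sig,\R)$. We put $d=\dim_\R V=\dim_\C\Mm$. The Lebesgue measure of $V\otimes \C$ defines a measure $\vol$ on $\Mm$, and an $\SL(2,\R)$-invariant probability measure $\vol_1$ on the unit area locus $\Mm_1$.

Saddle connections are called {\em independent} if they define linearly independent elements of $V^*$. For $\ul\eps=(\eps_1,\dots,\eps_\nu)$, let $\Mm_1(\ul\eps)$ be the set of surfaces in $\Mm_1$ carrying independent saddle connections $e_1,\dots,e_\nu$ with $|e_i|<\eps_i$. When all the $\eps_i$ equal $\eps$, we write $\Mm_1(\eps^\nu)$ as in \cite{Ng}.

The volumes of these sets enter the computation of Siegel--Veech constants \cite{EMZ} and of sums of Lyapunov exponents \cite{EKZ}. Upper bounds for strata go back to Masur--Smillie \cite{MS}. For arbitrary $\Mm$, Avila--Matheus--Yoccoz \cite{AMY} obtained $\vol_1(\Mm_1(\eps^2))=o(\eps^2)$. Nguyen \cite{Ng} proved $\vol_1(\Mm_1(\eps^\nu))=O(\eps^{2\nu})$ when $\Mm$ has rank one. The strongest result so far is due to Dozier \cite[Th.~1.3]{Do}: for every $\Mm$,
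\begin{equation}\label{eq:dozier}
\vol_1(\Mm_1(\ul\eps))=O(\eps_1^2\cdots\eps_\nu^2).
\end{equation}
His proof uses the multi-scale compactification and Filip's algebraicity theorem \cite{Fi}. He also gives, for each $\nu$, a stratum in which \eqref{eq:dozier} is sharp. For $\nu=1$, the leading term of the volume is given by a Siegel--Veech constant (see \cite{EMZ,Ga}).

In this paper we replace these estimates by an identity. Define
$$
\rho=\rho(\Mm):=\inf\{\eps>0 \;:\; \Mm_1(\eps^d)\neq\varnothing\}.
$$
This is the first scale at which the small saddle connections of a unit area surface can span $V^*$.

\begin{Theorem}\label{thm:main}
Let $\Mm$ be an affine submanifold of dimension $d$ and of any rank. Then $\rho>0$. For each $\nu\in\{1,\dots,d-1\}$, there are numbers $q_\nu,\dots,q_{d-1}\in[0,1]$ with $q_\nu>0$ such that, for all $0<\eps\leq\rho$,
\begin{equation}\label{eq:main}
\vol_1(\Mm_1(\eps^\nu))=\sum_{j=\nu}^{d-1}q_j\binom{d-1}{j}p^j(1-p)^{d-1-j},\qquad\text{where } p=\frac{\eps^2}{\rho^2}.
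\end{equation}
In particular, this volume is a polynomial in $\eps^2$ of degree at most $d-1$. It equals $c\,\eps^{2\nu}+O(\eps^{2\nu+2})$ with $c>0$, and it is at most $\binom{d-1}{\nu}(\eps/\rho)^{2\nu}$.
\end{Theorem}

To our knowledge, the polynomiality is new even for strata and $\nu=1$. The theorem covers every value of $\nu$, since $\Mm_1(\eps^d)$ is empty for $\eps\leq\rho$. The range $\eps\leq\rho$ cannot be enlarged in general, and the term in $\eps^{2\nu+2}$ does occur (Section~\ref{sec:examples}). A formula of the same shape governs the whole law of the configuration of saddle connections shorter than $\eps$ (Theorem~\ref{thm:general}).

Our second result allows different scales, with no restriction on their ratios.

\begin{Theorem}\label{thm:multi}
Let $\Mm$ be as above, and let $0<\eps_1\leq\dots\leq\eps_\nu$.
\begin{itemize}
\item[(a)] We always have $\vol_1(\Mm_1(\ul\eps))\leq(3d/\rho^2)^\nu\,\eps_1^2\cdots\eps_\nu^2$.
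\item[(b)] Suppose $\nu\leq d-1$. There are functions $P_\nu,\dots,P_{d-1}$ of $\ul\eps$, with $P_j$ homogeneous of degree $2j$, such that
$$
\vol_1(\Mm_1(\ul\eps))=P_\nu(\ul\eps)+\dots+P_{d-1}(\ul\eps)\qquad\text{whenever }\eps_\nu\leq\rho .
$$
Moreover, for some constant $K=K(\Mm)$,
$$
P_\nu(\ul\eps)\geq K^{-1}\eps_1^2\cdots\eps_\nu^2\qquad\text{and}\qquad |P_j(\ul\eps)|\leq K\eps_\nu^{2(j-\nu)}\eps_1^2\cdots\eps_\nu^2 .
$$
\end{itemize}
\end{Theorem}

Thus $\vol_1(\Mm_1(\ul\eps))=P_\nu(\ul\eps)(1+O(\eps_\nu^2))$ uniformly in $\ul\eps$, and \eqref{eq:dozier} is sharp for every $\Mm$ and every $\nu<d$. Part (a) is Dozier's bound with an explicit constant; we do not use his theorem. Our results apply to strata of quadratic differentials through the orientation double cover. They do not cover the subvarieties defined by complex linear equations, which are also treated in \cite{Do}. We compute the coefficients $q_j$ only in examples.

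The strategy is to fix the real part of the periods. The area is then a linear function of the imaginary part. In suitable charts (Section~\ref{sec:charts}), the surfaces with a prescribed configuration of small saddle connections form a convex polyhedron. At a vertex of this polyhedron the small saddle connections span $V^*$, so the area there is bounded in terms of $\rho$. Above all its vertices, the slices of a polyhedron have polynomial volume, and \eqref{eq:main} follows by integration (Section~\ref{sec:integration}). The lower bounds come from a single, well-chosen cusp of $\Mm$ (Section~\ref{sec:lower}).

The charts are a variant of Veech's zippered rectangles \cite{Ve}. The convexity of the set of surfaces with a given vertical foliation was studied by Minsky--Weiss \cite{MiW}. Charts built from vertical separatrices, in which one integrates first over the imaginary parts, are used for strata in \cite[App.~A]{Ng}. The positivity of $\rho$ is a consequence of the Cylinder Finiteness Theorem of Mirzakhani--Wright \cite{MW}.

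In Appendix~\ref{app:strata} we bound $\rho$ explicitly for strata and work out two examples. In Appendix~\ref{app:unif} we show that the constant in \eqref{eq:dozier} cannot depend on the stratum alone.

\section{Preliminaries on affine submanifolds}\label{sec:prelim}

\subsection{Conventions}
We set $m=2g-2+n$. This is the number of separatrices of a surface in any given oriented direction. Where $\Mm$ crosses itself, a point of $\Mm$ includes the choice of a branch, so that $V$ is always defined. The crossing locus has measure zero.

Since $\Mm$ is locally a finite union of linear subspaces, the following {\em continuation principle} holds. A path in $\H(\ul{k})$ which starts in $\Mm$, and whose periods stay in $V\otimes\C$, stays in $\Mm$.

We write $z=x+\imath y$, with $x,y\in V$, for the class of $\omega$. Thus $z(\gamma)$ is the holonomy of a class $\gamma\in H_1(M,\Sig,\Z)$. Let $\Aa$ be the area function, and normalize $\vol$ by $\vol(\{\Aa\leq1\})=1$. For a non-negative function $F$ on $\Mm$, we then have
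\begin{equation}\label{eq:polar}
\int_\Mm F\,d\vol=d\cdot\int_0^\infty A^{d-1}\Big(\int_{\Mm_1}F(\sqrt{A}\,M)\,d\vol_1(M)\Big)dA .
\end{equation}

Let $S_t(M)\subset V^*$ be the span of the saddle connections of length less than $t$. Put
$$
\lambda_j(M)=\inf\{t>0\;:\;\dim S_t(M)\geq j\},\qquad j=1,\dots,d .
$$
For $\eps_1\leq\dots\leq\eps_\nu$, a surface $M\in\Mm_1$ lies in $\Mm_1(\ul\eps)$ if and only if $\lambda_i(M)<\eps_i$ for all $i\leq \nu$. Hence $\rho=\inf_{\Mm_1}\lambda_d$, and
\begin{equation}\label{eq:rho}
\lambda_d(M)^2\geq\rho^2\Aa(M)\qquad\text{for all }M\in\Mm .
\end{equation}

\subsection{Geodesic representatives}
The universal cover of $M$ is non-positively curved. So a path with endpoints in $\Sig$ is homotopic, with fixed endpoints, to a unique shortest path, which is a chain of saddle connections. We call a path {\em monotone} if the horizontal and vertical coordinates are both monotone along it. The first lemma is standard.

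\begin{Lemma}\label{lm:monotone}
The class of a monotone path $\gamma$ with endpoints in $\Sig$ is a sum of saddle connections, each of length at most $|z(\gamma)|$.
\end{Lemma}
\begin{proof}
Let $e_1,\dots,e_r$ be the geodesic representative of $\gamma$, and pass to the universal cover. A vertical leaf avoiding $\Sig$ is a complete geodesic, so it meets this chain at most once. If it does, it separates the endpoints, so it also meets $\gamma$. Integrating over such leaves gives $\sum|x(e_i)|\leq|x(\gamma)|$. In the same way $\sum|y(e_i)|\leq|y(\gamma)|$.
\end{proof}

\begin{Lemma}\label{lm:persist}
Let $(M_s)_{s\in[0,1]}$ be a path in $\Mm$ with periods $z_s$. Suppose there is a fixed subspace $S\subset V^*$ which contains every $S_1(M_s)$, and on which $z_s$ does not depend on $s$. Then all the $M_s$ have the same saddle connections of length less than $1$, with the same holonomies.
\end{Lemma}
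\begin{proof}
Let $e$ be a saddle connection of some $M_{s_0}$ with $|e|<1$. It persists, with constant holonomy, on a maximal interval $U\ni s_0$ which is open in $[0,1]$. Suppose that $U$ has an endpoint $s_1\notin U$.

On $M_{s_1}$, the geodesic representative of $e$ is a chain of at least two saddle connections. By continuity its total length is $|e|$. These saddle connections lie in $S$, so they persist near $s_1$ with constant holonomy. For $s\in U$ close to $s_1$, they form a second path of length $|e|$ homotopic to $e$. This contradicts the uniqueness of the shortest path.
\end{proof}

\subsection{Cylinders and the positivity of $\rho$}
Two parallel cylinders are {\em $\Mm$-parallel} if their core curves are proportional in $V^*$. Let $\Cc=\{C_1,\dots,C_k\}$ be an equivalence class of $\Mm$-parallel cylinders, which we may suppose horizontal. Note that $k\leq m$.

Let $h_j$ be the height of $C_j$ and $c_j$ its core curve. Let $c_j^*\in H^1(M,\Sig,\R)$ be the class that counts upward crossings of $C_j$. The $c_j^*$ are linearly independent. The changes of heights of $\Cc$ that stay in $\Mm$ form the subspace
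$$
T(\Cc)=\Big\{t\in\R^k\;:\;\sum_j t_jc_j^*\in V\Big\}.
$$
We will use four known results.
\begin{itemize}
\item[(C1)] {\em Cylinder Deformation Theorem} \cite{Wr}. The vector $(h_1,\dots,h_k)$ belongs to $T(\Cc)$.
\item[(C2)] {\em Cylinder Finiteness Theorem} (\cite[Th.~5.1]{MW}, in the form given in \cite[Th.~5.3]{CW}). Only finitely many systems of linear equations on the heights of an equivalence class arise on $\Mm$. That is, only finitely many subspaces $T(\Cc)$ occur as $M$ and $\Cc$ vary.
\item[(C3)] \cite[Th.~1.3]{Vo}. Every unit area surface contains a cylinder of circumference at most $2^{2^{4m}}$ and of area at least $1/m$. Its height is therefore at least $h_*:=2^{-2^{4m}}/m$.
\item[(C4)] \cite{SW}. Every horocycle orbit closure contains a horizontally periodic surface. In particular, so does $\Mm$.
\end{itemize}

\begin{Proposition}\label{prop:rho}
We have $\rho>0$.
\end{Proposition}
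\begin{proof}
For each subspace $T\subset \R^k$ occurring in (C2), choose finitely many generators of the polyhedral cone $T\cap\R_{\geq0}^k$, scaled to have largest coordinate $1$. Let $\kappa>0$ be the smallest non-zero coordinate of all these generators.

Let $M\in\Mm_1$. Take a cylinder $C_1$ as in (C3), and let $\Cc=\{C_1,\dots,C_k\}$ be its class. By (C1) and Carath\'eodory's theorem, $(h_1,\dots,h_k)$ is a non-negative combination of at most $k$ generators. Looking at the first coordinate, we see that some generator $u$ has coefficient at least $h_*/m$. Hence $h_j\geq\kappa h_*/m$ whenever $u_j\neq0$.

A saddle connection that enters a cylinder must cross it. So the non-zero vector $\sum u_jc_j^*\in V$ vanishes on all saddle connections shorter than $\kappa h_*/m$. This gives $\lambda_d(M)\geq\kappa h_*/m$.
\end{proof}

From now on we write $A_0:=\rho^{-2}$.

\section{A family of local charts for $\Mm$}\label{sec:charts}

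\subsection{Horizontal slits and rectangles}
Call $x\in V$ {\em generic} if $x(\gamma)\notin\{0,1,-1\}$ for every $\gamma\in H_1(M,\Sig,\Z)$ that is non-zero in $V^*$. Almost every $M\in\Mm$ has generic $x$ and no horizontal saddle connection. Consider such a surface. It has no vertical saddle connection, so every infinite vertical half-leaf is dense (see \cite{MT}).

Draw the $m$ horizontal segments of length $1$ that issue from $\Sig$ towards the right. We call them {\em slits}, and denote their union by $I$. They are embedded, and disjoint outside $\Sig$. A point of a slit has a {\em position} in $[0,1]$, namely its distance from the left end along the slit. The point of position $1$ is the {\em tip}. Since $I$ deformation retracts onto $\Sig$, we may identify $H_1(M,I,\Z)$ with $H_1(M,\Sig,\Z)$.

A vertical segment going up from position $s$ on a slit to position $s'$ on a slit thus has a class $\gamma$, and
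\begin{equation}\label{eq:position}
x(\gamma)=s-s',\qquad y(\gamma)=\text{the length of the segment}.
\end{equation}
By genericity, no vertical segment joins two ends of slits.

From each point of $\Sig$ and each tip, draw all the vertical rays, upward and downward, and stop each one when it first meets $I$. We call these segments {\em vertical edges}, and write $\gamma_v$ for the class of an edge $v$ oriented upward. The slits and the vertical edges cut $M$ into rectangles, which are the flow boxes of the first return map of the vertical flow to $I$. The {\em type} $\tau$ of $M$ is this cell decomposition, with its edges labelled horizontal or vertical and oriented, up to isomorphism. There are finitely many types.

Fix a type $\tau$ and a model surface for it. Every vertical edge has one endpoint in position $0$ or $1$. By \eqref{eq:position}, the positions of all the vertices are affine functions of $x$. Inside $H^1(M,\Sig,\R)$, define
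\begin{align*}
X_\tau&=\{x\;:\;\text{the vertices on each slit come in the order prescribed by }\tau\},\\
Y_\tau&=\{y\;:\;y(\gamma_v)>0\text{ for every vertical edge }v\}.
\end{align*}
Both sets are open and convex.

A pair $(x,y)\in X_\tau\times Y_\tau$ assigns a positive length to every edge. The two vertical sides of a face are homologous relative to $I$. By \eqref{eq:position}, opposite sides of the face therefore receive equal lengths. Gluing the resulting rectangles gives a surface $M(x,y)$ of type $\tau$, with periods $x+\imath y$. Two pairs give the same surface if and only if they differ by an element of the finite group of automorphisms of $\tau$.

\begin{Lemma}\label{lm:charts}
There are a countable family of pairs $(\tau,V)$, with $V\subset H^1(M,\Sig,\R)$ of dimension $d$, and constants $w_{\tau,V}>0$, with the following properties. For $x\in X_\tau\cap V$ and $y\in Y_\tau\cap V$, the surface $M(x,y)$ lies in $\Mm$ and has tangent space $V\otimes\C$. For every measurable $F\geq0$,
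$$
\int_\Mm F\,d\vol=\sum_{(\tau,V)}w_{\tau,V}\int_{X_\tau\cap V}\int_{Y_\tau\cap V}F(M(x,y))\,dy\,dx .
$$
\end{Lemma}
\begin{proof}
Suppose that $M(x,y)$ lies on a branch $V\otimes\C$ of $\Mm$. By convexity and the continuation principle, the whole piece $(X_\tau\cap V)\times(Y_\tau\cap V)$ is mapped into $\Mm$. The preimage of $\Mm$ in $X_\tau\times Y_\tau$ is therefore a locally finite union of such pieces. Distinct pieces meet in null sets.

On each piece, $\vol$ pulls back to a constant multiple of $dx\,dy$. The number of preimages of $M(x,y)$ is almost everywhere constant on the piece, because the automorphisms of $\tau$ act linearly. Finally, almost every surface of $\Mm$ has a type.
\end{proof}

\subsection{Small saddle connections in a chart}\label{sec:small}
Fix one pair $(\tau,V)$ and a generic $x\in X_\tau\cap V$. Put $Y=Y_\tau\cap V$. We study the surfaces $M_y:=M(x,y)$ for $y\in Y$.

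The rectangles $r$ of $M_y$ have widths $\ell_r>0$ which do not depend on $y$, and $\sum\ell_r=m$. Their heights $h_r(y)$ are sums of terms $y(\gamma_v)$. The area
\begin{equation}\label{eq:area}
\Aa(y)=\sum_r \ell_r\,h_r(y)
\end{equation}
is thus linear in $y$. The classes $\gamma_v$ generate $H_1(M,I,\Z)$, and each vertical edge lies in the side of a rectangle. Hence $\Aa$ is positive on $\overline Y\setminus\{0\}$.

Let $B$ be the set of classes of the vertical segments that have one endpoint in $\Sig$ and the other on $I$, oriented upward. These are initial segments of vertical separatrices, and they may cross $I$ many times. The first return map to $I$ depends only on $x$, so {\em $B$ does not depend on $y$}. For $\beta\in B$, we have $|x(\beta)|<1$ and $y(\beta)>0$.

Each $\beta\in B$ is represented by a piece of a slit together with a vertical segment. This is a monotone path, so Lemma~\ref{lm:monotone} gives:
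\begin{equation}\label{eq:Lshape}
\text{on $M_y$, the class $\beta$ is a sum of saddle connections of length at most }|x(\beta)+\imath y(\beta)|.
\end{equation}

\begin{Lemma}\label{lm:span}
For every $y\in Y$, the space $S_1(M_y)$ is spanned by the classes $\beta\in B$ such that $|x(\beta)+\imath y(\beta)|<1$.
\end{Lemma}
\begin{proof}
These classes lie in $S_1(M_y)$ by \eqref{eq:Lshape}. Conversely, let $e$ be a saddle connection with $|e|<1$. We show that it lies in their span, by induction over the finitely many possible lengths.

The saddle connection $e$ is not vertical, since $x$ is generic. It is not horizontal, since the slits meet $\Sig$ only at their left ends. Orient $e$ to the right, and suppose that it points upward; the other case is symmetric.

Consider the right triangles whose hypotenuse is an initial segment of $e$ and whose base lies on the slit just below $e$. Small ones are immersed in $M_y$. Enlarge the triangle until it meets a point of $\Sig$ other than the initial vertex. This happens at the latest when the hypotenuse is all of $e$. It happens on the vertical side and above the base, because the base stays in the slit. Let $o$ be the lowest point of $\Sig$ on that side.

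The base, followed by the vertical side up to $o$, has a class $\beta\in B$ with
$$
0<x(\beta)\leq x(e)\qquad\text{and}\qquad 0<y(\beta)\leq y(e).
$$
In particular $|z(\beta)|<1$. The class $e-\beta$ is represented by the rest of the vertical side followed by the rest of $e$. This path is monotone, possibly trivial, and $|z(e-\beta)|<|e|$. By Lemma~\ref{lm:monotone}, $e-\beta$ is a sum of saddle connections shorter than $e$, to which the induction hypothesis applies.
\end{proof}

The next lemma says that the walls of the cone $Y$ also come from $B$, and that only finitely many elements of $B$ matter.

\begin{Lemma}\label{lm:finite}
There is a finite subset $B_0\subset B$ which contains all the classes $\gamma_v$, and such that $y(\beta)>1$ whenever $\beta\in B\setminus B_0$, $y\in Y$ and $\Aa(y)>A_0$.
\end{Lemma}
\begin{proof}
We first check that $\gamma_v\in B$. This is clear if $v$ has an endpoint in $\Sig$. Otherwise $v$ joins a tip to a point of position $s\in(0,1)$. Slide $v$ to the left by $s$; its endpoints stay on their slits. Its interior does not meet $\Sig$ on the way, since a point of $\Sig$ met in this way would have a slit crossing the interior of $v$. The final segment has class $\gamma_v$ and an endpoint in $\Sig$.

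Choose an integer $N\geq m/A_0$. There are finitely many vertical separatrices, and each is dense. So all but finitely many $\beta\in B$ traverse every rectangle at least $N$ times, and this property does not depend on $y$. For such $\beta$, formula \eqref{eq:area} gives
$$
y(\beta)\geq N\max_r h_r(y)\geq N\Aa(y)/m\geq\Aa(y)/A_0 .
$$
Let $B_0$ consist of the remaining classes together with the $\gamma_v$.
\end{proof}

\section{Integration on local charts}\label{sec:integration}

\subsection{Slices of a polyhedron}
For an integer $k\geq0$, let $\Pc_k$ be the set of measures on $(A_0,+\infty)$ with a density of the form
$$
\sum_{i=0}^{k-1}\alpha_i(A-A_0)^i,\qquad\alpha_i\geq0 .
$$
In particular $\Pc_0=\{0\}$. A countable sum or an integral of elements of $\Pc_k$ belongs to $\Pc_k$, as soon as it is locally finite. Indeed, the $\alpha_i$ are fixed linear combinations of the masses of finitely many intervals, so they vary measurably. Since they are non-negative, they can be integrated one by one.

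\begin{Lemma}\label{lm:slices}
Let $R$ be a convex polyhedron with non-empty interior in an affine space of dimension $k\geq1$. Let $f$ be an affine function whose sublevel sets in $R$ are compact. Suppose that $f\leq A_0$ at every vertex of $R$. Then the image under $f$ of the Lebesgue measure of $R$, restricted to $(A_0,+\infty)$, belongs to $\Pc_k$.
\end{Lemma}
\begin{proof}
The polyhedron contains no line. So $R=\Delta+R_\infty$, where $\Delta$ is the convex hull of the vertices and $R_\infty$ is the recession cone. If $R_\infty=\{0\}$, the measure in question is zero. Otherwise, the linear part $f_0$ of $f$ is positive on $R_\infty\setminus\{0\}$, and $D=R_\infty\cap\{f_0=1\}$ is a polytope.

Put $R_A=R\cap\{f=A\}$. We claim that
$$
R_A=R_{A_0}+(A-A_0)D\qquad\text{for }A>A_0 .
$$
The inclusion $\supset$ is clear. Conversely, write a point of $R_A$ as $u+w$ with $u\in\Delta$ and $w\in R_\infty$. Then $f_0(w)\geq A-A_0$. Subtracting $(A-A_0)w/f_0(w)$ from this point leaves a point of $R_{A_0}$, which proves the claim.

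By Minkowski's theorem on mixed volumes \cite[Sec.~5.1]{Sch}, the $(k-1)$-dimensional volume of $R_A$ is a polynomial in $A-A_0$ of degree at most $k-1$, with non-negative coefficients. The density of the image measure is a constant multiple of this volume.
\end{proof}

\subsection{The law of the small saddle connections}

\begin{Definition}\label{def:admissible}
The {\em small configuration} of $M\in\Mm$ consists of the holonomies of its oriented saddle connections of length less than $1$, together with the linear relations among these saddle connections in $V^*$. A Borel function $\Phi:\Mm\to[0,1]$ is {\em admissible} if it depends only on the small configuration, and if $t\mapsto\Phi(tM)$ is right-continuous on $(0,+\infty)$ for every $M$.
\end{Definition}

For instance, if $u_1,\dots,u_\nu\in(0,1]$, the indicator function of $\{\lambda_1<u_1,\dots,\lambda_\nu<u_\nu\}$ is admissible. So is the indicator function of the set of surfaces with a given number of saddle connections shorter than $1$.

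\begin{Theorem}\label{thm:general}
For every admissible $\Phi$, there are $q_0,\dots,q_{d-1}\in[0,1]$ such that, for all $0<\eps\leq\rho$,
$$
\int_{\Mm_1}\Phi(\eps^{-1}M)\,d\vol_1(M)=\sum_{j=0}^{d-1}q_j\binom{d-1}{j}p^j(1-p)^{d-1-j},\qquad p=\frac{\eps^2}{\rho^2}.
$$
If $\nu\leq d-1$ and $\Phi$ vanishes wherever $\dim S_1<\nu$, then $q_j=0$ for all $j<\nu$.
\end{Theorem}

\begin{proof}
Let $\nu\in\{0,\dots,d-1\}$ be such that $\Phi$ vanishes wherever $\dim S_1<\nu$; the value $\nu=0$ is always allowed. Let $\mu$ be the image of $\Phi\,d\vol$ under $\Aa$, restricted to $(A_0,+\infty)$. It is locally finite by \eqref{eq:polar}. The main point is to show that $\mu\in\Pc_{d-\nu}$.

By Lemma~\ref{lm:charts}, it is enough to fix $(\tau,V)$ and a generic $x$, and to prove the same statement for the image of $\Phi(M_y)\,dy$ under $\Aa:Y\to\R$. We use the notation of Section~\ref{sec:small}.

\medskip
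\noindent{\em Step 1: decomposition into polyhedra.}
For $\beta\in B_0$, put $\theta_\beta=\sqrt{1-x(\beta)^2}$. The cone $Y$ is the disjoint union of the finitely many sets
$$
Q_J=\{y\in Y\;:\;y(\beta)<\theta_\beta\text{ for }\beta\in J,\ \ y(\beta)\geq\theta_\beta\text{ for }\beta\in B_0\setminus J\},\qquad J\subset B_0 .
$$
By Lemmas~\ref{lm:span} and~\ref{lm:finite}, $S_1(M_y)=\Span(J)$ for all $y\in Q_J$ with $\Aa(y)>A_0$.

Let $W_J\subset V$ be the annihilator of $J$, and put $k=\dim W_J$. If $k>d-\nu$, then $\Phi$ vanishes on $Q_J\cap\{\Aa>A_0\}$. If $k=0$, this set is empty by \eqref{eq:rho}. So we may assume $1\leq k\leq d-\nu$. By Fubini's theorem, it is enough to treat one coset $L$ of $W_J$ which meets $Q_J$, equipped with its Lebesgue measure.

The set $L\cap Q_J\cap\{\Aa>A_0\}$ is convex. On it, the space $S_1(M_y)$ and the restriction of $x+\imath y$ to this space are constant. By Lemma~\ref{lm:persist}, the small configuration is constant there, and so is $\Phi$.

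Up to a null set of $L$, the set $L\cap Q_J$ coincides with the polyhedron
$$
R=\{y\in L\;:\;y(\gamma_v)\geq0\text{ for all }v,\ \ y(\beta)\geq\theta_\beta\text{ for }\beta\in B_0\setminus J\}.
$$
We may assume that $R$ has non-empty interior in $L$. Since $R\subset\overline Y$, the sublevel sets of $\Aa$ in $R$ are compact.

\medskip
\noindent{\em Step 2: the area at a vertex.}
Let $y_1$ be a vertex of $R$. Consider the classes in $J$, together with the classes whose defining inequality for $R$ is an equality at $y_1$. Because $y_1$ is a vertex, these classes span $V^*$.

Each of them is an element $\beta$ of $B_0$ with $0\leq y_1(\beta)\leq\theta_\beta$, that is, with $|x(\beta)+\imath y_1(\beta)|\leq1$. Let $y\in Y$ tend to $y_1$. By \eqref{eq:Lshape}, we get $\limsup\lambda_d(M_y)\leq1$. By \eqref{eq:rho}, it follows that $\Aa(y_1)\leq A_0$.

Lemma~\ref{lm:slices} now shows that the contribution of $L$ lies in $\Pc_k\subset\Pc_{d-\nu}$. This proves that $\mu\in\Pc_{d-\nu}$.

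\medskip
\noindent{\em Step 3: return to unit area.}
Put $G(\eps)=\int_{\Mm_1}\Phi(\eps^{-1}M)\,d\vol_1$. By \eqref{eq:polar}, the density of $\mu$ is $d\cdot A^{d-1}G(A^{-1/2})$. So there are $\alpha_i\geq0$ such that, for almost every $A>A_0$,
$$
d\cdot A^{d-1}G(A^{-1/2})=\sum_{i=0}^{d-1-\nu}\alpha_i(A-A_0)^i .
$$
Substitute $A=\eps^{-2}=A_0/p$. For almost every $\eps<\rho$, we obtain
$$
G(\eps)=\frac1d\sum_{i=0}^{d-1-\nu}\alpha_iA_0^{\,i+1-d}\,p^{d-1-i}(1-p)^i .
$$
By admissibility and dominated convergence, $G$ is left-continuous. So this identity holds on all of $(0,\rho]$. With $j=d-1-i$, it is the required formula, with $q_j\geq0$ for all $j$, and $q_j=0$ for $j<\nu$.

The polynomials $\binom{d-1}{j}p^j(1-p)^{d-1-j}$ are linearly independent and their sum is $1$. The coefficients attached to the admissible function $1-\Phi$ are therefore the numbers $1-q_j$. They are non-negative too, so $q_j\leq1$.
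\end{proof}

\section{Lower bounds and proofs of the main theorems}\label{sec:lower}

\subsection{A cusp of $\Mm$}
Let $M\in\Mm$ be horizontally periodic, with cylinders $C_j$ of heights $h_j$. Let $W(M)\subset V$ be the annihilator of its horizontal saddle connections. These saddle connections, together with one arc across each cylinder, generate the relative homology. Hence $W(M)=V\cap\Span(c_j^*)$. This space contains $y=\sum h_jc_j^*$.

The following lemma uses the familiar technique of collapsing cylinders (compare \cite{MW}).

\begin{Lemma}\label{lm:cusp}
There is a horizontally periodic surface $M_0\in\Mm$ with $\dim W(M_0)=1$. All its horizontal cylinders are $\Mm$-parallel.
\end{Lemma}
\begin{proof}
By (C4), we can choose a horizontally periodic $M\in\Mm$ with $\dim W(M)$ minimal. A small change of $x$ in $V$ preserves the horizontal cylinder decomposition. So we may assume that $M$ has no vertical saddle connection.

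Suppose that $\dim W(M)\geq2$. The cone of elements of $W(M)$ with non-negative coordinates in the $c_j^*$ is then pointed and of dimension at least two. It has a non-zero boundary point $y'=\sum h_j'c_j^*$. Some of the $h_j'$ vanish, and some do not.

For $0\leq s<1$, change the heights to $(1-s)h_j+sh'_j$, keeping $x$ fixed. The resulting surfaces $M^s$ lie in $\Mm$ and have the same vertical foliation. Let $Z$ be the union of the middle core curves of the cylinders with $h_j'>0$. Every vertical separatrix is dense, so it meets $Z$. Cut $M^s$ along $Z$, and along each vertical separatrix up to its first intersection with $Z$.

This gives a decomposition into rectangles whose combinatorics and horizontal lengths do not depend on $s$. Each vertical edge crosses half of a cylinder with $h'_j>0$. So its length, which is affine in $s$, has a positive limit as $s\to1$. Therefore $M^s$ converges to a surface $M^1$ of the same stratum, and $M^1\in\Mm$.

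The cylinders with $h_j'>0$ fill $M^1$, so $M^1$ is horizontally periodic. The space $W(M^1)$ is contained in $W(M)$ and does not contain $y$. This contradicts minimality, and proves the first assertion.

By (C1), each class of $\Mm$-parallel horizontal cylinders gives a non-zero element of $W(M_0)$ supported on that class. So there is only one class.
\end{proof}

\subsection{Surfaces with small saddle connections near the cusp}

\begin{Proposition}\label{prop:lower}
There is a constant $c=c(\Mm)>0$ such that $\vol_1(\Mm_1(\ul\eps))\geq c\,\eps_1^2\cdots\eps_\nu^2$ for all $\nu\leq d-1$ and all $0<\eps_1\leq\dots\leq\eps_\nu\leq\rho$.
\end{Proposition}
\begin{proof}
Let $M_0$ be given by Lemma~\ref{lm:cusp}, with periods $x_0+\imath y_0$. Let $a_1,\dots,a_m$ be its horizontal saddle connections, oriented to the right. Let $b_j$ be a saddle connection crossing $C_j$ upward. All the implied constants below depend only on these data. We write $f\asymp f'$ when $f/f'$ lies between two positive constants.

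\medskip
\noindent{\em Step 1: a flag of faces.}
Put $V_0=\{u\in V:u(b_1)=0\}$, so that $V=V_0\oplus\R y_0$. The $a_i$ span the dual of $V_0$. Hence
$$
F_1=\{u\in V_0\;:\;u(a_i)\geq0\text{ for all }i\}
$$
is a pointed polyhedral cone. It has dimension $d-1$, because all the $a_i$ are positive on the projection of $x_0$ to $V_0$.

Choose a complete flag of faces $F_1\supset F_2\supset\dots\supset F_d=\{0\}$. For $j\leq d-1$, choose a vector $u_j$ in the relative interior of $F_j$. Choose also $e_j\in\{a_1,\dots,a_m\}$ which vanishes on $F_{j+1}$ but not on $F_j$. Then
\begin{equation}\label{eq:triangular}
u_j(e_j)>0\qquad\text{and}\qquad u_l(e_j)=0\quad\text{for }l>j .
\end{equation}
So the $u_j$ form a basis of $V_0$, and the $e_j$ are independent.

Moreover, $u_{d-1}(c_j)>0$ for every core curve $c_j$. Indeed, this holds for a cylinder with $e_{d-1}$ on its boundary, and the $c_j$ are positive multiples of one another in $V^*$.

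\medskip
\noindent{\em Step 2: a family of surfaces.}
Let $0<\delta_1\leq\dots\leq\delta_{d-1}=\delta$, with $\delta$ small. Put $\kappa=u_{d-1}(c_1)/(2h_1)$. Let $\Omega\subset V\otimes\C$ be the set of vectors $z=x+\imath y=\sum_j w_ju_j+\zeta y_0$ such that
$$
\frac{\delta_j}2<\re w_j<\delta_j,\qquad|\im w_j|<\frac{\delta_j}2,\qquad0<\re\zeta<\kappa\delta,\qquad\frac1\delta<\im\zeta<\frac2\delta .
$$
Its Lebesgue measure is $\asymp\prod\delta_j^2$. For $z\in\Omega$, we have
\begin{gather*}
|y(a_i)|<x(a_i)=O(\delta),\qquad x(c_j)\asymp\delta,\qquad 0<x(b_1)<x(c_1),\\
x(b_j)=O(\delta),\qquad y(b_j)=h_j\im\zeta+O(\delta).
\end{gather*}
By \eqref{eq:triangular}, we also have $|z(e_j)|=O(\delta_j)$.

For each cylinder $C_j$, draw two periodic broken lines in $\C$. They are made of the vectors $z(a_i)$ along the bottom and along the top of $C_j$, and their relative position is given by $z(b_j)$. Both are graphs over the real axis, and the vertical distance between them is $h_j\im\zeta+O(\delta)>0$. The strip that they bound, taken modulo $z(c_j)$, is a flat annulus. Gluing these annuli as in $M_0$ gives a surface $M(z)$ with periods $z$ and area $\asymp1$. The $a_i$ are saddle connections of $M(z)$.

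The construction remains valid as $y$ moves linearly to $(\im\zeta)y_0$. It also remains valid as the resulting vector moves linearly to $x_0+\imath y_0$. By the continuation principle, $M(z)\in\Mm$. Since the $e_j$ are independent, $\lambda_j(M(z))=O(\delta_j)$ for all $j\leq d-1$.

\medskip
\noindent{\em Step 3: the map $z\mapsto M(z)$ has bounded multiplicity.}
We discard the null set of $z$ for which $M(z)$ has a vertical saddle connection. Call a saddle connection $e$ {\em clear} if $|y(e)|<|x(e)|$, and if the vertical segments of length $2|x(e)|$ issuing from its interior, in both directions, avoid $\Sig$. For small $\delta$, all the $a_i$ are clear on $M(z)$.

Two clear saddle connections cannot cross. Otherwise, follow both of them to the right from a crossing point, until one of them ends. Their slopes differ by less than $2$. If only one has ended, its endpoint shows that the other is not clear. If both have ended, we find a vertical saddle connection.

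A surface has at most $3m$ saddle connections with disjoint interiors. So, given $M=M(z)$, there are at most $(3m)^m$ possibilities for $(a_1,\dots,a_m)$. Each choice determines the numbers $z(a_i)$. It also determines the annulus corresponding to $C_1$, and the arc $b_1$ up to Dehn twists in this annulus. The condition $0<x(b_1)<x(c_1)$ then determines $z(b_1)$. Since the $a_i$ and $b_1$ span $V^*$, the vector $z$ is determined.

\medskip
\noindent{\em Step 4: conclusion.}
The surfaces $M(z)$ form a set whose measure for $\vol$ is $\asymp\prod\delta_j^2$. They have area $\asymp1$ and satisfy $\lambda_j=O(\delta_j)$. By \eqref{eq:polar}, there are constants $K',c',\delta_0>0$ such that
$$
\vol_1\big(\Mm_1(K'\delta_1,\dots,K'\delta_{d-1})\big)\geq c'\,\delta_1^2\cdots\delta_{d-1}^2\qquad\text{whenever }\delta\leq\delta_0 .
$$
Given $\ul\eps$, put $\eps_j=\rho$ for $\nu<j\leq d-1$. Apply this inequality to $\delta_j=\eps_j\min\{1/K',\delta_0/\rho\}$.
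\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We have $\rho>0$ by Proposition~\ref{prop:rho}. Theorem~\ref{thm:general}, applied to the indicator function of $\{\lambda_\nu<1\}$, gives \eqref{eq:main}. The coefficient of $p^\nu$ is $q_\nu\binom{d-1}{\nu}$, and it is positive by Proposition~\ref{prop:lower}.

Since $q_j\leq1$, the right-hand side of \eqref{eq:main} is at most the probability of at least $\nu$ successes in $d-1$ independent trials of probability $p$. This probability is at most $\binom{d-1}{\nu}p^\nu$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}
Suppose first that $\nu\leq d-1$, and put $\ul u=\ul\eps/\eps_\nu$. Apply Theorem~\ref{thm:general} to the indicator function of $\{\lambda_1<u_1,\dots,\lambda_\nu<u_\nu\}$. We obtain numbers $q_j(\ul u)\geq0$ such that, for $0<p\leq1$,
\begin{equation}\label{eq:ray}
H(p):=\vol_1\big(\Mm_1(\rho\sqrt p\,\ul u)\big)=\sum_{j=\nu}^{d-1}q_j(\ul u)\binom{d-1}{j}p^j(1-p)^{d-1-j}.
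\end{equation}

(a) Put $p_i=\eps_i^2/\rho^2$. We prove the bound $(3d)^\nu p_1\cdots p_\nu$ by induction on $\nu$, the case $\nu=0$ being trivial. If $p_\nu\geq1/d$, we drop the last saddle connection and apply the induction hypothesis. If $p_\nu<1/d$ and $\nu\geq d$, the set is empty.

In the remaining case, we compare \eqref{eq:ray} term by term at $p=p_\nu$ and at $p=1/d$. Since $(1-1/d)^{-(d-1)}\leq3$, we get
$$
\vol_1(\Mm_1(\ul\eps))=H(p_\nu)\leq3(dp_\nu)^\nu H(1/d).
$$
Now $H(1/d)$ is the volume of $\Mm_1(\ul\eps/\sqrt{dp_\nu})$. Dropping the last saddle connection, the induction hypothesis gives
$$
H(1/d)\leq(3d)^{\nu-1}\prod_{i<\nu}\frac{p_i}{dp_\nu}.
$$
The two inequalities together prove (a).

(b) By \eqref{eq:ray}, we can write
$$
\vol_1(\Mm_1(t\ul u))=\sum_{j=\nu}^{d-1}P_j(\ul u)\,t^{2j}\qquad\text{for }0<t\leq\rho .
$$
Extend each $P_j$ to a homogeneous function of degree $2j$. This gives the stated identity.

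By (a), this polynomial in $t$ is bounded by $(3d)^\nu\prod u_i^2$ on $[0,\rho]$. All norms on a finite-dimensional space are equivalent, so $|P_j(\ul u)|\leq K\prod u_i^2$ with $K$ depending only on $d$ and $\rho$. Finally, dividing by $t^{2\nu}$ and letting $t\to0$, Proposition~\ref{prop:lower} gives $P_\nu(\ul u)\geq c\prod u_i^2$. The inequalities for $P_j(\ul\eps)$ follow by homogeneity. \qed

\appendix

\section{Strata of Abelian differentials}\label{app:strata}

\subsection{The threshold}
For strata, the positivity of $\rho$ has an elementary proof, which gives an explicit range in Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:strata}
Let $\Mm$ be a connected component of $\H(\ul k)$, so that $d=2g+n-1$. Then
$$
\rho^2\geq\frac2d\tan\frac{\pi}{2d}>\frac{\pi}{d^2}.
$$
The first inequality is an equality for the component containing the regular $2d$-gon with opposite sides identified.
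\end{Proposition}
\begin{proof}
Call a saddle connection {\em irreducible} if its class in $H_1(M,\Sig,\R)$ is not a linear combination of strictly shorter saddle connections. We claim that two irreducible saddle connections $e,e'$ cannot cross.

Suppose they cross at a point $o$, which cuts them into four arcs. We may assume that a shortest one, $\sigma$, lies on $e'$. Inserting a round trip along $\sigma$ writes $e$ as a concatenation of two paths with endpoints in $\Sig$. Each has length at most $|e|$ and has a corner at $o$. Their geodesic representatives are strictly shorter than $e$, a contradiction.

It follows that $H_1(M,\Sig,\R)$ has a basis of $d$ saddle connections with disjoint interiors and lengths at most $\lambda_d(M)$. Let $\Gamma$ be their union. The exact sequence of the triple $(M,\Gamma,\Sig)$ gives $H_1(M,\Gamma,\R)=0$ and $H_2(M,\Gamma,\R)\simeq\R$. By duality, $M\setminus\Gamma$ is a disc.

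Put $N=2d$. The boundary of this disc develops to a closed polygonal line with $N$ sides. By Stokes' formula, its algebraic area is $\Aa(M)$. We conclude with the classical isoperimetric inequality for polygons. Write the vertices as $v_l=\sum_{j=0}^{N-1}\hat v_j\exp(2\pi\imath jl/N)$. Then
$$
\Aa(M)=\frac N2\sum_j|\hat v_j|^2\sin\frac{2\pi j}{N}
\qquad\text{and}\qquad
\sum_l|v_{l+1}-v_l|^2=4N\sum_j|\hat v_j|^2\sin^2\frac{\pi j}N .
$$
Comparing term by term, we get
$$
\Aa(M)\leq\frac14\cot\frac\pi N\sum_l|v_{l+1}-v_l|^2\leq\frac d2\cot\frac{\pi}{2d}\;\lambda_d(M)^2 .
$$
The sides of the regular $2d$-gon span the relative homology and realize equality.
\end{proof}

\subsection{Two examples}\label{sec:examples}
For $\Mm=\H(0)$, we have $d=2$ and $\rho=1$. By Siegel's formula, the mean number of unoriented saddle connections shorter than $\eps$ is $3\eps^2/\pi$. For $\eps\leq1$ there is at most one, so $\vol_1(\Mm_1(\eps^1))=3\eps^2/\pi$. For $\eps>1$ there are at least two with positive probability, so the volume is strictly smaller than $3\eps^2/\pi$. Thus \eqref{eq:main} holds exactly up to $\rho$.

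For $\Mm=\H(0,0)$, we have $d=3$ and $\rho^2=2/(3\sqrt3)$. A random surface is a random unimodular lattice $\Lambda$ together with a uniform point $w\in\C/\Lambda$. The length $t$ of the shortest vector of $\Lambda$ has density $6t/\pi$ on $(0,1)$. We have $\lambda_1<\eps$ if and only if $t<\eps$ or $w$ is within distance $\eps$ of the origin.

Let $f(s)$ be the area of the intersection of two unit discs with centers at distance $s$. For $\eps\leq1/2$ and $t\geq\eps$, the $\eps$-ball in $\C/\Lambda$ has area $\eps^2(\pi-f(t/\eps))$. Using $f'(s)=-\sqrt{4-s^2}$, one finds $\int_1^2sf(s)\,ds=3\sqrt3/8$. Therefore
$$
\vol_1(\Mm_1(\eps^1))=\Big(\pi+\frac3\pi\Big)\eps^2-\Big(3+\frac{9\sqrt3}{4\pi}\Big)\eps^4 .
$$
By Theorem~\ref{thm:main}, this remains true up to $\eps=\rho\approx0.62$, where the volume is about $0.95$.

\section{Dependence of the constants on the submanifold}\label{app:unif}

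The constant in Theorem~\ref{thm:multi}(a) depends on $\Mm$ through $\rho$. Some dependence on $\Mm$ is unavoidable.

\begin{Proposition}
The ratio $\vol_1(\Mm_1(\eps^2))/\eps^4$ is unbounded as $\Mm$ runs over the closed $\GL^+(2,\R)$-orbits in $\H(2)$ and $\eps$ runs over $(0,1)$.
\end{Proposition}
\begin{proof}
Let $\mathcal O_N$ be the set of surfaces in $\H(2)$ tiled by $N$ unit squares. It has $O(N^3)$ elements \cite{EMS}. Equip $(\SL(2,\R)\times\mathcal O_N)/\SL(2,\Z)$ with the probability measure induced by the Haar measure and the counting measure. Let $\mu_N$ be its image under $(h,O)\mapsto N^{-1/2}\,h\cdot O$. Then $\mu_N$ is a convex combination of the measures $\vol_1$ of finitely many closed orbits.

Let $\sigma$ be the sum of divisors function. There are $\sigma(N-1)-1$ sublattices $\Lambda\subset\Z^2$ of index $N-1$ which do not contain $(1,0)$. For each of them, slit $\C/\Lambda$ along $[0,1]$ and glue in a horizontal cylinder made of one unit square. This gives an element of $\mathcal O_N$ with a horizontal and a vertical saddle connection, both of length $1$. Each surface arises at most twice, because it has at most two horizontal cylinders.

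Let $h$ range over a fixed small neighborhood of the identity, and take $\eps=2/\sqrt N$. We see that the set of surfaces with two non-parallel saddle connections shorter than $\eps$ has $\mu_N$-measure at least
$$
c\,\frac{\sigma(N-1)}{N^3}=\frac{c}{16}\,\frac{\sigma(N-1)}{N}\,\eps^4,
$$
where $c>0$ does not depend on $N\geq 3$. The same bound holds for at least one of the closed orbits. Non-parallel saddle connections are independent, and $\sigma(N-1)/N$ tends to infinity along $N=l!+1$.
\end{proof}

\end{document}
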